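\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Tp}{\mathrm{Tp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\B}{\mathrm B}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\tcl}{\widetilde{cl}}
\newcommand{\ol}{\overline}
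\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Relative Thom polynomials without correction terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tanabe introduced Thom polynomials relative to a map prescribed near the boundary. For framable immersions he expressed them by Kervaire's relative classes up to a correction term, and he conjectured that this term vanishes for singular Seifert surfaces. We obtain three results.
(1) Whenever the prescribed map has smaller corank than the singularity type, we give an exact formula for the relative Thom polynomial in terms of the absolute one. It needs no framing, allows singular prescribed maps, and holds in all dimensions, with mod $2$ or integer coefficients.
(2) We determine all of Tanabe's correction terms and prove his conjecture.
(3) For the Morin types $A_k$, mod $2$ and over $\C$, we give an exact formula relative to any prescribed map of corank at most one.
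\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The Thom polynomial $\Tp(\eta)$ of a singularity type $\eta\subset J^K(m,n)$ computes the class of the $\eta$-locus of a generic map from characteristic classes of the source and target. If the map has no $\eta$-points near the boundary, the locus defines a relative class, which carries more information. Such classes lie behind the formula of Ekholm--Sz\H{u}cs for the Smale invariant \cite{ESz03} and its successors, for instance \cite{SSzT02}.

Tanabe \cite{Tan26} recently made these classes universal. To a map $\phi\colon M_0\to N_0$ avoiding $\ol\eta$ he attached the \emph{relative Thom polynomial}
\[
\Tp(\eta|\phi)\in H^*(B,M_0;R),\qquad B=\B G_m\times \B G_n,
\]
in each of the three categories of Table~\ref{tab}. Let $T$ and $W$ be the tautological bundles on $B$, of ranks $m$ and $n$, and put $l=|n-m|$.

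\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\caption{The three categories}\label{tab}
\begin{tabular}{|l||c|c|c|c|}
\hline
category & $G_k$ & $R$ & $cl_i$ & $(\rho_r,\sigma_r)$\\ \hline
(U) real unoriented & $\mathrm O(k)$ & $\Z_2$ & $w_i$ & $(r,\ r+l)$\\ \hline
(O) real, $\eta$ cooriented & $\mathrm O(k)$ & $\Z$ & $p_i$ & $(\lceil r/2\rceil,\ \lceil (r+l)/2\rceil)$\\ \hline
(C) complex analytic & $\mathrm U(k)$ & $\Z$ & $c_i$ & $(r,\ r+l)$\\ \hline
\end{tabular}
\end{table}

His structure theorem \cite[Main Theorems 1--3]{Tan26} assumes that $m\le n$, that $\eta$ is a $\K$-type, and that $\phi$ is \emph{framable}: an immersion with trivialized normal bundle into a parallelizable manifold. A frame $\Theta$ on $N_0$ then induces a frame $\theta$ of $\epsilon^l\oplus TM_0$, and
\begin{equation}\label{eq:tanabe}
\Tp(\eta|\phi)=\Tp(\eta)\big(cl_i(\epsilon^l\oplus T|\theta),\,cl_j(W|\Theta)\big)+\delta^*\alpha
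\end{equation}
for a class $\alpha$ on $M_0$, the \emph{correction term}. The arguments of $\Tp(\eta)$ are Kervaire's relative characteristic classes \cite{Ker57}. For $m\ge n$ there is a partial version, under a restriction on $\Tp(\eta)$ \cite[\S5.3]{Tan26}.

Tanabe proved $\alpha=0$ for several particular types, and left open the case of cusps in dimensions $(4,5)$. He conjectured that $\alpha=0$ for every $\K$-type of codimension $m$ and every framable $\phi\colon V\times[0,\epsilon]\to\R^n$ with $V$ null-cobordant.

\subsection{Main result}

\subsubsection{Structure theorem}

Put $(E,F)=(T,W)$ if $m\le n$, and $(E,F)=(W^*,T^*)$ if $m>n$. When $m=n$ the second choice may be used as well. Put $\tcl=cl(F)/cl(E)$. For $r\ge1$, with $\rho_r,\sigma_r$ as in Table~\ref{tab}, let
\[
\Lambda_r=\{\lambda\mid \lambda_1\ge\dots\ge\lambda_{\rho_r}\ge\sigma_r\},\qquad
s_\lambda=\det\big(\tcl_{\lambda_i-i+j}\big)_{1\le i,j\le\rho_r}.
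\]
The \emph{corank} of a jet is $\min(m,n)$ minus the rank of its linear part. If $\phi$ has corank less than $r$ everywhere, Definition~\ref{def:schur} gives explicit classes
\[
\Delta^r_\lambda(\phi)\in H^*(B,M_0;R)\qquad(\lambda\in\Lambda_r),
\]
which are built from $d\phi$ alone. Their images $\Delta^r_\lambda\in H^*(B;R)$ are the determinants $s_\lambda$, modulo torsion in (O). When working in (O), we write $\Gamma^r_\mu$ for the classes $\Delta^r_\mu$ of (U), and $\beta$ for the integral Bockstein homomorphism.

\begin{maintheorem}\label{main1}
Let $m,n$ be arbitrary and $r\ge1$. Let $\eta\subset J^K(m,n)$ be an $\A$- or $\K$-singularity type consisting of jets of corank at least $r$. Then one can write
\begin{equation}\label{eq:abs}
\Tp(\eta)=\sum_{\lambda\in\Lambda_r}a_\lambda\Delta^r_\lambda+\beta\Big(\sum_\mu b_\mu\Gamma^r_\mu\Big)
\end{equation}
with $a_\lambda\in H^*(B;R)$ and $b_\mu\in H^*(B;\Z_2)$, the last term being present only in {\rm(O)}. For any such expression and any prescribed map $\phi$ of corank less than $r$,
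\begin{equation}\label{eq:rel}
\Tp(\eta|\phi)=\sum_{\lambda\in\Lambda_r}a_\lambda\Delta^r_\lambda(\phi)+\beta\Big(\sum_\mu b_\mu\Gamma^r_\mu(\phi)\Big)
\quad\text{in }H^*(B,M_0;R).
\end{equation}
\end{maintheorem}

The case $r=1$ covers every singularity type and every immersion or submersion, with no condition on the normal bundle or on $N_0$. For $r\ge2$ the prescribed map may be singular.

\subsubsection{Determining correction terms}

For a framable immersion, the normal frame written in the basis $\Theta$ defines a Gauss map $g\colon M_0\to V_{n,l}$ to the Stiefel manifold of $l$-frames in $\R^n$. If $l\ge1$, let $\omega$ generate $H^m(V_{n,l};\Z_2)\cong\Z_2$.

\begin{maintheorem}\label{main2}
Let $\eta\subset J^K(m,n)$ be an $\A$- or $\K$-singularity type of codimension $q$.
\begin{enumerate}
\item Let $m\le n$, let $\phi$ be framable, and let $\Theta$ be any frame on $N_0$. Then $\alpha=0$ in \eqref{eq:tanabe}, except in {\rm(U)} with $q=m+1\le n$. In that case $\alpha=b(\eta)\,g^*\omega$, where $b(\eta)$ is the coefficient of $w_{m+1}(W)$ in $\Tp(\eta)$.
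\item For $m\ge n$, the correction term $\delta^*\alpha$ of \cite[\S5.3]{Tan26} is always zero.
\end{enumerate}
In particular, the correction term vanishes whenever $M_0$ has no closed component, and Tanabe's conjecture is true.
\end{maintheorem}

In (O) the vanishing is exact, not only modulo $2$-torsion. The case $(4,5)$ yields a formula for the Saeki--Sz\H{u}cs--Takase invariant which was conditional in \cite{Tan26} (Corollary~\ref{cor:SSzT}).

\subsubsection{Morin singularities}

If $\phi$ reaches the corank of $\eta$, higher derivatives of $\phi$ matter (Remark~\ref{rem:sharp}). We settle the first instance of this. Let $m\le n$, let $\pi\colon\mathbb P(T)\to B$ be the projective bundle, and let $L$ be its tautological line bundle. Put
\[
\M_k=\pi_!\Big(e(\Hom(L,W))\prod_{i=2}^k cl_{l+1}(W-T+L-L^{\otimes i})\Big).
\]
In \S\ref{sec:morin} we make the $i$-th factor relative by means of the $i$-th derivative of $\phi$ along its kernel. This gives a relative class $\M_k(\phi)$.

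\begin{maintheorem}\label{main3}
In {\rm(U)} or {\rm(C)}, let $m\le n$ and $K>k\ge1$. One can write $\Tp(A_k)=\M_k+\sum_{\lambda\in\Lambda_2}a_\lambda\Delta^2_\lambda$. For any such expression and any prescribed map $\phi$ of corank at most one avoiding $\ol{A_k}$,
\[
\Tp(A_k|\phi)=\M_k(\phi)+\sum_{\lambda\in\Lambda_2}a_\lambda\Delta^2_\lambda(\phi).
\]
\end{maintheorem}

For $m\le n$, the finitely determined $\K$-orbits of corank one are the $A_k$. So in (U) and (C), Main Theorems~\ref{main1} and~\ref{main3} treat every type given by a finitely determined $\K$-orbit, relative to every prescribed map of corank at most one. If $m<2(l+2)$, this includes all generic prescribed maps. We do not treat the other cases in which $\phi$ reaches the corank of $\eta$.

\medskip

The proofs rest on Theorem~\ref{thm:key}: a universal class supported on the jets of corank at least $r$ is determined by its absolute image. The filtration method is Kazarian's \cite{Kaz97}, and the Euler class criterion is due to Atiyah--Bott \cite{AB83}. Feh\'er--Rim\'anyi applied them to avoiding ideals and to integer Thom polynomials \cite{FR04,FR02}. Generators for the ideal of polynomials supported on a complex degeneracy locus were found by Pragacz \cite{Pra88}; see also \cite{PR96}. Thus Theorem~\ref{thm:key} and the existence of \eqref{eq:abs} are essentially known in (C), and (U) is parallel. In (O) we need an additional argument to control torsion. The absolute formula for corank-one maps expressed by $\M_k$ is also classical \cite{Por71,And87,Pra08}. Our contribution is the relative formulas and the computation of the correction terms.

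\subsection*{Organization}

In \S\ref{sec:RTP} we fix a model for relative Thom polynomials, and in \S\ref{sec:RCC} we construct the relative classes. Main Theorems~\ref{main1}, \ref{main2} and~\ref{main3} are proved in \S\ref{sec:structure}, \S\ref{sec:correction} and \S\ref{sec:morin}, respectively. The last two sections are independent of each other.

\subsection*{Conventions}

We put $a=\min(m,n)$. Coefficients are in $R$ unless indicated. In (O), the sign $\equiv$ means equality modulo torsion, and a bar over a cohomology group means its quotient by torsion. In (U) and (C), $\equiv$ is equality and the bar has no effect. Classifying spaces are replaced by finite-dimensional approximations when we speak of submanifolds. The map from relative to absolute cohomology is $j^*$. Two classes $x,y$ relative to the same subspace satisfy
\begin{equation}\label{eq:cup}
xy=(j^*x)\,y=x\,(j^*y).
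\end{equation}

\section{Absolute and relative Thom polynomials}\label{sec:RTP}

This section restates the definitions of \cite[\S\S2--3]{Tan26} in the form we need.

The group $G=G_m\times G_n$ acts linearly on $J^K(m,n)$. Let $Y\to B$ be the associated vector bundle. Its points are polynomial maps $T_b\to W_b$ of degree at most $K$ without constant term. We identify $H^*(Y)=H^*(B)$, and use the same symbol for an invariant subset of $J^K(m,n)$ and the corresponding subset of $Y$.

The linear part of a jet, or its transpose, is a tautological homomorphism $h\colon E\to F$ over $Y$. The ranks of $E,F$ are $a,a+l$, and the corank of the jet is $\dim\ker h$. Let $Y_{<r}$ be the open set of jets of corank less than $r$.

A \emph{singularity type} $\eta$ is an $\A$- or $\K$-invariant stratified cycle of codimension $q\ge1$. In (O) it has a coorientation invariant under the whole group. We use only its refined fundamental class
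\[
[[\eta]]\in H^*(Y,Y-\ol\eta),\qquad \Tp(\eta)=j^*[[\eta]].
\]
The jets of corank zero form one open orbit, so every jet in $\ol\eta$ has corank at least one.

A \emph{prescribed map} for $\eta$ is a map $\phi\colon M_0\to N_0$ from a compact $m$-manifold to an $n$-manifold whose $K$-jets avoid $\ol\eta$. Embed $M_0$ in $B$ by a classifying map of $(TM_0,\phi^*TN_0)$. Then $j^K\phi$ is a section of $Y$ over $M_0$. Extend it arbitrarily to a section $J_\phi\colon(B,M_0)\to(Y,Y-\ol\eta)$. The relative Thom polynomial is
\[
\Tp(\eta|\phi)=J_\phi^*[[\eta]].
\]
For a generic extension $f\colon M\to N$ of $\phi$ with $\partial M\subset\partial M_0$, its pull-back to $H^*(M,M_0)$ is dual to $\ol{\eta(f)}$. Note that $J_\phi^*$ is $H^*(B)$-linear and commutes with $\beta$.

\section{Relative characteristic classes}\label{sec:RCC}

In this section, $(Z,S)$ is a pair of spaces, and $E,F$ are any bundles on $Z$ of ranks $a,a+l$. We pass to a CW approximation of the pair when necessary.

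\subsection{Kervaire's classes}

Let $\theta$ be a $t$-frame over $S$ of a bundle $U$ of rank $N$. For $k>N-t$, the class $w_k(U|\theta)$ or $c_k(U|\theta)$ in $H^*(Z,S)$ is the primary obstruction to extending the last $N-k+1$ vectors of $\theta$, reduced mod $2$ in the real case \cite{Ker57}. It is zero for $k>N$. One puts $p_k(U|\theta)=(-1)^kc_{2k}(U\otimes\C|\theta)$. These classes are natural and lift the absolute ones. A change of frame changes the obstruction by $\delta^*$ of the primary difference class.

Similarly, a section $s$ without zeros over $S$ defines the relative Euler class $e(U|s)$, which is the pull-back of the Thom class by an extension of $s$. In (U) it is taken mod $2$.

\subsection{Relative Schur classes}

If $P,Q$ are real vector spaces of even dimension, then $\Hom(P,Q)\cong Q^{\dim P}$ has an orientation independent of the basis of $P$ and of the orientation of $Q$. For oriented plane bundles $P,Q$ it gives $e(\Hom(P,Q))=e(Q)^2-e(P)^2$. It also orients the Grassmannians of even-dimensional subspaces of an even-dimensional space. We use these orientations in (O).

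Let $1\le r\le a$, and let $h\colon E|_S\to F|_S$ satisfy $\dim\ker h<r$. In (O), choose $u_1,u_2,u_3\in\{0,1\}$ with the parities of $r$, $r+l$, $a-r$, respectively. In (U) and (C), put $u_1=u_2=u_3=0$. Set
\[
E'=E\oplus\epsilon^{u_1}\oplus\epsilon^{u_3},\qquad
F'=F\oplus\epsilon^{u_2}\oplus\epsilon^{u_3},\qquad
h'=h\oplus0\oplus\id .
\]
Let $\pi\colon\mathrm{Gr}\to Z$ be the bundle of $(r+u_1)$-planes in $E'$, with tautological bundle $L$. In (O) the ranks of $E',F',L$ are even. Since $\dim\ker h'<r+u_1$, the section $h'|_L$ of $\Hom(L,F')$ has no zero over $\pi^{-1}(S)$.

\begin{definition}\label{def:schur}
For $\lambda\in\Lambda_r$ put $\nu_i=\lambda_i-\sigma_r$, and define
\[
\Delta^r_\lambda(h)=\pi_!\Big(\det\big(cl_{\nu_i-i+j}(-L)\big)\cdot e\big(\Hom(L,F')\,\big|\,h'|_L\big)\Big)\in H^*(Z,S).
\]
Here $cl(-L)=1/cl(L)$, and $\pi_!$ is integration along the fiber. Put $\Delta^r_\lambda=j^*\Delta^r_\lambda(h)$. For $r>a$ these classes are zero by convention. For a prescribed map, $\Delta^r_\lambda(\phi)$ is the class defined on $(B,M_0)$ by $d\phi$ or its transpose.
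\end{definition}

These classes are natural, and invariant under homotopies of $h$ with $\dim\ker h<r$. The class $\Delta^r_\lambda$ does not depend on $h$.

We recall the classical Gysin formula for Grassmann bundles (\cite{Pra88}, \cite[Chapter 4]{FP98}) as a polynomial identity. Let $\tcl=\prod_{k=1}^{N'}(1+y_k)/\prod_{i=1}^{N}(1+x_i)$ with $\rho\le N\le N'$. Let $\nu$ be a partition with at most $\rho$ parts and $S_\nu$ its Schur polynomial. Then
\begin{equation}\label{eq:gysin}
\sum_{\substack{I\subset\{1,\dots,N\}\\ |I|=\rho}}S_\nu(-x_I)\prod_{i\in I}\frac{\prod_k(y_k-x_i)}{\prod_{j\notin I}(x_j-x_i)}
=\det\big(\tcl_{\nu_i+\rho+N'-N-i+j}\big)_{1\le i,j\le\rho}.
\end{equation}

\begin{lemma}\label{lem:abs}
In each category, $\Delta^r_\lambda\equiv s_\lambda$.
\end{lemma}

\begin{proof}
It suffices to treat universal bundles $E',F'$ and to restrict to a maximal torus, or to the diagonal $2$-torus in (U). This restriction is injective on $\ol H^*$. The bundles then split into lines in (U) and (C), and into oriented planes in (O). Let $x_i,y_k$ be the classes $cl_1$ of the summands. In (O) these are the squares of the Euler classes.

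The fixed points in the Grassmannian are the sums of $\rho_r$ summands of $E'$. At the point indexed by $I$, the Euler classes of $\Hom(L,F')$ and of the tangent space are $\prod_{i\in I,k}(y_k-x_i)$ and $\prod_{i\in I,j\notin I}(x_j-x_i)$. The determinant in Definition~\ref{def:schur} restricts to $S_\nu(-x_I)$. By the localization formula \cite{AP93}, $\Delta^r_\lambda$ is the left side of \eqref{eq:gysin}, with $N'-N=\sigma_r-\rho_r$.
\end{proof}

The analogy between even real and complex Grassmannians used here is known; see \cite{Ron71,FM20}.

\begin{lemma}\label{lem:nested}
Let $\mathfrak D_r\subset\ol H^*(B)$ be the ideal generated by the $s_\lambda$, $\lambda\in\Lambda_r$. Then $\mathfrak D_{r+1}\subset\mathfrak D_r$.
\end{lemma}

\begin{proof}
We have $\sigma_{r+1}\ge\sigma_r$ and $\rho_{r+1}\in\{\rho_r,\rho_r+1\}$. If $\rho_{r+1}=\rho_r$, then $\Lambda_{r+1}\subset\Lambda_r$. Otherwise, expand along the first column:
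\[
s_\lambda=\sum_i(-1)^{i+1}\,\tcl_{\lambda_i-i+1}\,s_{(\lambda_1+1,\dots,\lambda_{i-1}+1,\lambda_{i+1},\dots,\lambda_{\rho_r+1})}.
\]
For $\lambda\in\Lambda_{r+1}$, all partitions on the right lie in $\Lambda_r$.
\end{proof}

\section{Structure of relative Thom polynomials}\label{sec:structure}

\subsection{Setup}

For $1\le i\le a$, let $\Sigma_i\subset Y$ be the set of jets of corank $i$, and put
\[
\mathcal H_i=H^*(Y,Y_{<i}),\qquad Q_i=H^*(Y_{<i+1},Y_{<i}),\qquad \mathcal H_{a+1}=0.
\]
There is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\mathcal H_{i+1}\to\mathcal H_i\to Q_i\to\cdots.
\end{equation}
Over $\Sigma_i$, let $E_0,F_0,E_1$ be the kernel, cokernel and image of $h$. The jets of corank $i$ retract equivariantly onto the orbit of partial isometries of rank $a-i$. Hence
\[
\Sigma_i\simeq \B G_i\times\B G_{i+l}\times\B G_{a-i},
\]
with tautological bundles $E_0,F_0,E_1$. The submanifold $\Sigma_i$ is closed in $Y_{<i+1}$, with normal bundle $\Hom(E_0,F_0)$.

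Let $x_1,\dots,x_{\rho_i}$ and $y_1,\dots,y_{\sigma_i}$ be the formal roots of $cl(E_0)$ and $cl(F_0)$. In (O), a bundle of odd rank is given an additional root $0$. Put $D_i=\prod_{j,k}(y_k-x_j)$.

\begin{lemma}\label{lem:stratum}
The restriction $\ol Q_i\to\ol H^*(\Sigma_i)$ is injective, and its image is the ideal $(D_i)$. In {\rm(O)}, the torsion of $Q_i$ is annihilated by $2$.
\end{lemma}

\begin{proof}
Under the Thom isomorphism, the restriction is multiplication by $e(\Hom(E_0,F_0))$. In (U) and (C), this class is the non-zero element $D_i$ of a polynomial ring, and we are done.

In (O), $Q_i$ is the cohomology of $\Sigma_i$ with integer coefficients twisted by $(i+l)w_1(E_0)+i\,w_1(F_0)$. We use the following facts about $\B\mathrm O(k)$, $k\ge1$ \cite{Cad99}. With trivial or $w_1$-twisted integer coefficients, all torsion in its cohomology has order $2$. Modulo torsion, the untwisted cohomology is $\Z[p_1,\dots,p_{\lfloor k/2\rfloor}]$. The twisted cohomology modulo torsion is the free module over this ring on the Euler class if $k$ is even, and is zero if $k$ is odd.

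The K\"unneth formula gives the assertion on torsion. If $i$ and $i+l$ are both odd, it gives $\ol Q_i=0$, and in this case $D_i=0$ too. Otherwise $\ol Q_i$ is free of rank one over $\ol H^*(\Sigma_i)$. A generator is the Thom class multiplied by
\[
1\ \ (i,\ i+l\text{ even}),\qquad e(F_0)\ \ (i\text{ odd}),\qquad e(E_0)\ \ (i+l\text{ odd}).
\]
Up to sign, it restricts to the Euler class of $\Hom(E_0,F_0)$, $\Hom(E_0\oplus\epsilon^1,F_0)$ or $\Hom(E_0,F_0\oplus\epsilon^1)$, respectively. Modulo torsion this is $D_i$. It is non-zero, because at most one of the roots is zero.
\end{proof}

\subsection{Main theorem and its proof}

Main Theorem~\ref{main1} will follow from the next statement.

\begin{theorem}\label{thm:key}
Let $1\le r\le a$. In each category the following hold.
\begin{enumerate}
\item The map $j^*\colon H^*(Y,Y_{<r})\to H^*(B)$ is injective.
\item In {\rm(O)}, the torsion subgroup of $H^*(Y,Y_{<r})$ is $\beta H^*(Y,Y_{<r};\Z_2)$.
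\item The $H^*(B)$-module $\ol H^*(Y,Y_{<r})$ is generated by the $\Delta^r_\lambda(h)$, $\lambda\in\Lambda_r$.
\end{enumerate}
\end{theorem}

We prove it in three claims.

\begin{claim}\label{cl:1}
Assertion {\rm(1)} holds in {\rm(U)} and {\rm(C)}, and in {\rm(O)} after inverting $2$. In these cases \eqref{eq:les} breaks into short exact sequences.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:stratum}, $Q_i\to H^*(\Sigma_i)$ is injective in these cases. We use descending induction on $i$. Let $x\in\mathcal H_i$ satisfy $j^*x=0$. Its image in $Q_i$ restricts to zero on $\Sigma_i$, so it is zero. Thus $x$ comes from some $x'\in\mathcal H_{i+1}$ with $j^*x'=0$, and $x'=0$ by induction. Finally, the injection $\mathcal H_{i+1}\to H^*(B)$ factors through $\mathcal H_i$, so $\mathcal H_{i+1}\to\mathcal H_i$ is injective.
\end{proof}

\begin{claim}\label{cl:2}
Assertions {\rm(1)} and {\rm(2)} hold in {\rm(O)}.
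\end{claim}

\begin{proof}
We use the standard Bockstein count, as in \cite{Mat19} for real flag manifolds. Consider a pair whose integral cohomology is finitely generated in each degree. Let $b^k$ be the rank of $H^k$, and let $d^k$ be the dimension in degree $k$ of the cohomology of $\mathrm{Sq}^1$ acting on mod $2$ cohomology. Then $d^k-b^k$ is the number of cyclic summands of order $2^s$, $s\ge2$, in $H^k\oplus H^{k+1}$.

By Lemma~\ref{lem:stratum}, $d^k(Q_i)=b^k(Q_i)$. By Claim~\ref{cl:1}, the mod $2$ version of \eqref{eq:les} is a short exact sequence of $\mathrm{Sq}^1$-complexes, and ranks are additive in \eqref{eq:les}. Descending induction gives
\[
d^k(\mathcal H_i)\le d^k(\mathcal H_{i+1})+d^k(Q_i)=b^k(\mathcal H_{i+1})+b^k(Q_i)=b^k(\mathcal H_i).
\]
So equality holds, and $\mathcal H_i$ has no element of order $4$. It has no odd torsion either, since $\mathcal H_i[1/2]$ embeds in the torsion-free ring $H^*(B;\Z[1/2])$. Hence its torsion is annihilated by $2$, which proves (2).

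Now let $x\in\mathcal H_r$ satisfy $j^*x=0$. By Claim~\ref{cl:1}, $x$ is torsion and its mod $2$ reduction is zero. So $x=2y$ with $y$ torsion, and therefore $x=0$.
\end{proof}

\begin{claim}
Assertion {\rm(3)} holds.
\end{claim}

\begin{proof}
By (1) and Lemma~\ref{lem:abs}, it suffices to show that the image of $\mathcal H_i$ in $\ol H^*(B)$ lies in $\mathfrak D_i$. We again use descending induction.

On $\Sigma_i$ we have $\tcl\equiv cl(F_0)/cl(E_0)$. So \eqref{eq:gysin}, with $N=\rho=\rho_i$ and $N'=\sigma_i$, gives
\[
s_\lambda|_{\Sigma_i}\equiv D_i\,S_\nu(-x_1,\dots,-x_{\rho_i})\qquad(\lambda\in\Lambda_i,\ \nu_j=\lambda_j-\sigma_i).
\]
These Schur polynomials span all polynomials in the classes of $E_0$. The latter generate $\ol H^*(\Sigma_i)$ as a module over $H^*(B)$, because $cl(E_1)\equiv cl(E)/cl(E_0)$ and $cl(F_0)\equiv cl(F)/cl(E_1)$. Hence $\mathfrak D_i$ restricts onto $(D_i)$.

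Let $x\in\mathcal H_i$. By Lemma~\ref{lem:stratum}, there is $z=\sum a_\lambda\Delta^i_\lambda(h)$ such that $x-z$ maps to zero in $\ol Q_i$. In (U) and (C), $x-z$ therefore comes from $\mathcal H_{i+1}$. In (O), its image in $Q_i$ is annihilated by $2$, so it equals $\beta v$ for some $v$. By Claim~\ref{cl:1}, $v$ lifts to $\tilde v\in H^*(Y,Y_{<i};\Z_2)$, and then $x-z-\beta\tilde v$ comes from $\mathcal H_{i+1}$. In all cases the image of $x$ lies in $\mathfrak D_i+\mathfrak D_{i+1}$, which is $\mathfrak D_i$ by Lemma~\ref{lem:nested}.
\end{proof}

This proves Theorem~\ref{thm:key}.

\begin{proof}[Proof of Main Theorem~\ref{main1}]
Since $Y_{<r}\subset Y-\ol\eta$, the class $[[\eta]]$ restricts to a class $\hat\eta\in H^*(Y,Y_{<r})$ with $j^*\hat\eta=\Tp(\eta)$. Theorem~\ref{thm:key}(3) gives \eqref{eq:abs}, up to a torsion class in (O). That class has the stated form by (2) and by (3) in the category (U).

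Given any expression \eqref{eq:abs}, the classes
\[
\hat\eta\qquad\text{and}\qquad\sum a_\lambda\Delta^r_\lambda(h)+\beta\Big(\sum b_\mu\Gamma^r_\mu(h)\Big)
\]
have the same image under $j^*$. By (1) they are equal. As $\phi$ has corank less than $r$, the section $J_\phi$ maps $(B,M_0)$ to $(Y,Y_{<r})$. Applying $J_\phi^*$ gives \eqref{eq:rel}.
\end{proof}

\subsection{Consequences}

The same proof gives the following.

\begin{corollary}
Under the hypotheses of Main Theorem~\ref{main1}, $\Tp(\eta|\phi)$ depends only on $\Tp(\eta)$ and on the homotopy class of $d\phi$ among homomorphisms of corank less than $r$. Every $H^*(B)$-linear relation among Thom polynomials of types of corank at least $r$ also holds among their Thom polynomials relative to $\phi$.
\end{corollary}

For $r=1$ we write $cl_k(h)=\Delta^1_{(k)}(h)$, where $k\ge\sigma_1$. These are Kervaire's classes for the virtual bundle $F-E$, in the following sense.

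\begin{proposition}\label{prop:kervaire}
Let $E,F$ be bundles on $Z$, and let $h\colon E|_S\to F|_S$ be injective.
\begin{enumerate}
\item For any bundle $U$ on $Z$, we have $cl_k(\id_U\oplus h)\equiv cl_k(h)$.
\item If $E=\epsilon^a$, so that $h$ is an $a$-frame, then $cl_k(h)\equiv cl_k(F|h)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each assertion, both sides are natural and have the same absolute image, modulo torsion in (O). So it suffices that $j^*$ be injective, modulo torsion in (O), on the universal pair.

For (1) this pair is $(Y,Y_{<1})\times\B G_{\operatorname{rk}U}$ with $K=1$, and we apply Theorem~\ref{thm:key} and the K\"unneth formula. For (2) it is $(\B G_{a+l},\B G_l)$, and $H^*(\B G_{a+l})\to H^*(\B G_l)$ is surjective.
\end{proof}

\begin{example}
For $m\le n$, Ronga's formula \cite{Ron72} reads $\Tp(A_2)=\tilde w_{l+1}^2+\tilde w_l\tilde w_{l+2}$ in (U). Hence, for an immersion $\phi$ with arbitrary normal bundle,
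\[
\Tp(A_2|\phi)=w_{l+1}(\phi)^2+\tilde w_l\,w_{l+2}(\phi).
\]
The factor $\tilde w_l$ need not vanish on $M_0$, so in general it has no relative version.
\end{example}

\begin{example}
The Feh\'er--Rim\'anyi type $\Sigma_{\mathrm{FR}}\subset J^K(8,8)$ has corank two and Thom polynomial $3\tilde p_1^2+9\tilde p_2$ modulo torsion (\cite{FR02}, \cite[\S8.3]{Tan26}). Thus
\[
\Tp(\Sigma_{\mathrm{FR}}|\phi)\equiv3\tilde p_1\,\Delta^2_{(1)}(\phi)+9\,\Delta^2_{(2)}(\phi)
\]
for every $\phi$ of corank at most one. For immersed collars in $\R^8$, the corresponding count is due to Takase; see \cite[\S8.3]{Tan26}.
\end{example}

\begin{remark}\label{rem:sharp}
Two hypotheses of Main Theorem~\ref{main1} cannot be dropped.

(1) \emph{The corank condition.} The maps $(x,y^3+xy)$ and $(x,y^2)$ on $D^2$ have one cusp and no cusp, respectively. On a collar of $\partial D^2$, their differentials are homotopic through matrices of corank at most one, since these form a simply connected space. So this homotopy class does not determine $\Tp(A_2|\phi)$.

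(2) \emph{Invariance of the coorientation under all of $G$.} Let $l>0$ be even and $(m,n)=(l+1,2l+1)$. Then $A_1$ becomes coorientable once source and target are oriented. Its integral class on $\B\mathrm{SO}(m)\times\B\mathrm{SO}(n)$ has odd degree, so it is torsion. But a Whitney umbrella represents a generator of $H^m(D^m,\partial D^m;\Z)$. Hence no additive rule sends the absolute class to the relative one.
\end{remark}

\section{Determining correction terms}\label{sec:correction}

In this section we prove Main Theorem~\ref{main2} and apply it to singular Seifert surfaces.

\subsection{In dimensions $m\le n$}

Let $\phi$ be an immersion with normal frame $\mathfrak n\colon\epsilon^l\to\phi^*TN_0$, and let $\Theta$ be a frame on $N_0$. The isomorphism $\mathfrak n+d\phi$ carries $\theta$ to $\Theta$. Using these frames, $\epsilon^l\oplus T$ and $W$ descend to bundles $\hat T,\hat W$ of rank $n$ on $B/M_0$. By naturality, Kervaire's classes in \eqref{eq:tanabe} are $cl_i(\hat T)$ and $cl_j(\hat W)$.

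Let $P$ be a polynomial without constant term in the generators $cl_i(T),cl_j(W)$ of $\ol H^*(B)$. Put $\Sub(P)=P(cl_i(\hat T),cl_j(\hat W))$. Only the indices $i\le m$ occur here, or $i\le m/2$ in (O), although $\hat T$ may have higher classes. In (O), write $\Tp(\eta)=P(p)+\beta Q(w)$ in any way, and put $\Sub(\Tp(\eta))=\Sub(P)+\beta\,\Sub(Q)$. The correction term is defined by
\[
\delta^*\alpha=\Tp(\eta|\phi)-\Sub(\Tp(\eta)).
\]
Since $T$ and $W$ are stably trivial on $M_0$, all classes of positive degree on $B$ vanish on $M_0$. So $\delta^*$ is injective on reduced cohomology, where we take $\alpha$ to lie.

The next lemma identifies our classes with the quotient classes proposed for framable data in \cite[\S5.1.3]{Tan26}.

\begin{lemma}\label{lem:quot}
For $k\ge\sigma_1$, we have $cl_k(\phi)\equiv\big[cl(\hat W)/cl(\hat T)\big]_k$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:kervaire}(1), we may replace $d\phi$ by $\id\oplus d\phi\colon\epsilon^l\oplus T\to\epsilon^l\oplus W$. The maps
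\[
(v,t)\mapsto\big((1-s)v,\ s\,\mathfrak n(v)+d\phi(t)\big),\qquad0\le s\le1,
\]
are injective, and the last one is constant in the frames $\theta,\Theta$. It is therefore pulled back from a monomorphism $\hat T\to\epsilon^l\oplus\hat W$ over the base point of $B/M_0$. In positive degrees, cohomology relative to a point is absolute cohomology. Now apply Lemma~\ref{lem:abs}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main2}(1)]
The class $\alpha$ has degree $q-1$ in the real categories and $2q-1$ in (C). It is zero if this exceeds $\dim_\R M_0$. So we assume $q\le m+1$ in (U) and (O), and $q\le m$ in (C).

By Main Theorem~\ref{main1} with $r=1$, we have $\Tp(\eta)\equiv\sum a_k\tcl_k$ and $\Tp(\eta|\phi)\equiv\sum a_k\,cl_k(\phi)$, with homogeneous $a_k$. By \eqref{eq:cup},
\begin{equation}\label{eq:diff}
\delta^*\alpha\equiv\sum_k a_k\big(cl_k(\phi)-\Sub(\tcl_k)\big).
\end{equation}
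By Lemma~\ref{lem:quot}, the $k$-th bracket is zero for $k\le m$ in (U) and (C), and is torsion for $k\le m/2$ in (O). This settles (C), and also (U) for $q\le m$.

\emph{The category {\rm(U)} with $q=m+1$.} By Lemma~\ref{lem:quot}, \eqref{eq:diff} becomes $\delta^*\alpha=a_{m+1}w_{m+1}(\hat T)$. If $n=m$, this is zero. If $n>m$, then $a_{m+1}=b(\eta)$, because the terms $a_k\tilde w_k$ with $k\le m$ are decomposable.

The class $w_{m+1}(\hat T)$ is the obstruction to extending the last $l$ vectors of $\theta$. The standard frame of $\epsilon^l$ does extend over $B$. So $w_{m+1}(\hat T)$ is $\delta^*$ of the difference class of these two $l$-frames. In the trivialization $\theta$, the first frame is constant and the second is $g$. Their difference class mod $2$ is therefore $g^*\omega$, as required.

\emph{The category {\rm(O)}.} Here $4k\le m+1$ in \eqref{eq:diff}, which forces $k\le m/2$. So $\delta^*\alpha$, and hence $\alpha$, is torsion.

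The argument so far used only a section of $Y_{<1}$ over a subcomplex of $B$, together with the frames. It therefore applies to $V=V_{n,l}$ with the following data: $W=\epsilon^n$, $\mathfrak n$ is the tautological frame, $T=\mathfrak n^\perp$, and the jet is the inclusion $T\to W$. The resulting class $\alpha_V\in\widetilde H^{q-1}(V;\Z)$ is torsion. This group is torsion-free, since $V$ is $(m-1)$-connected and $q-1\le m$. Hence $\alpha_V=0$.

Finally, shrink the nonlinear part of $j^K\phi$ to zero and orthonormalize. After these homotopies, the data on $M_0$ are the pull-back by $g$ of those on $V$. By universality, this bundle map extends to a map $(B,M_0)\to(B,V)$ covered by maps of $T$ and $W$. So $\alpha=g^*\alpha_V=0$.
\end{proof}

\begin{remark}
The exceptional term can be non-zero. Take $\eta=A_1$ and $n=2m$, so that $\Tp(\eta)=\tilde w_{m+1}$ and $b(\eta)=1$. For $S^m\subset\R^{m+1}\subset\R^{2m}$ with the standard frames, $g$ generates $\pi_m(V_{2m,m})$, so $\alpha\ne0$.

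For $S^1\subset\R^2-\{0\}$, the Cartesian frame gives $\alpha\ne0$ and the polar frame gives $\alpha=0$. Thus the independence of $\Theta$ stated in \cite[Main Theorem 1]{Tan26} needs an exception when $q=m+1$ and $M_0$ has a closed component. This does not affect the applications made there.
\end{remark}

\subsection{In dimensions $m\ge n$}

Let $\phi$ be a submersion, $\Theta$ a frame on $N_0$, and $\theta$ its horizontal lift, an $n$-frame on $M_0$. As in \cite[\S5.3]{Tan26}, use $\Theta$ to place $M_0$ in $\B\mathrm O(m)\times\{*\}$, and let $\iota\colon(\B\mathrm O(m),M_0)\to(B,M_0)$ be the inclusion.

\begin{theorem}\label{thm:subm}
In {\rm(U)}, every monomial of $\Tp(\eta)(w_i,0)$ has a factor $w_k$ with $k>l$. The class $\iota^*\Tp(\eta|\phi)$ is obtained by replacing one such factor in each monomial by $w_k(T|\theta)$. The same holds in {\rm(O)} modulo torsion, with factors $p_k$, $2k>l$.
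\end{theorem}

\begin{proof}
Use $(E,F)=(W^*,T^*)$, and identify bundles with their duals by metrics. Over $\B\mathrm O(m)$ we have $E=\epsilon^n$ and $F=T$, and $h$ is the adjoint of $d\phi$. The frame $\theta=h(h^*h)^{-1}$ is homotopic to $h$, because $h^*h$ is positive definite. By Main Theorem~\ref{main1} and Proposition~\ref{prop:kervaire}(2),
\[
\iota^*\Tp(\eta)\equiv\sum_{k\ge\sigma_1}a_k\,cl_k(T),\qquad
\iota^*\Tp(\eta|\phi)\equiv\sum_{k\ge\sigma_1}a_k\,cl_k(T|\theta).
\]
Expand the $a_k$ into monomials. By \eqref{eq:cup}, the lift of a monomial does not depend on which factor is made relative. The assertion follows.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main2}(2)]
In \cite[\S5.3]{Tan26} it is assumed that $\Tp(\eta)(w_i,0)\in\Z_2[w_{l+1},\dots,w_m]$, and $\delta^*\alpha$ is the difference $\iota^*\Tp(\eta|\phi)-\Tp(\eta)(w_i(T|\theta),0)$. By \eqref{eq:cup}, making all factors of a monomial relative gives the same class as making one of them relative. So this difference is zero by Theorem~\ref{thm:subm}.
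\end{proof}

\subsection{Application to singular Seifert surfaces}

The standard frame of $\R^n$ is global, so its relative classes vanish. Evaluating on the fundamental class gives the following.

\begin{corollary}\label{cor:count}
Let $m\le n$, and let $\eta$ be a cooriented type of codimension $m$. Let $M$ be a compact oriented $m$-manifold, and $f\colon M\to\R^n$ a generic map which near $\partial M$ is an immersion with trivialized normal bundle. Then
\[
\#\eta(f)=\big\langle\Tp(\eta)\big(p_i(\epsilon^l\oplus TM|\theta),0\big),[M,\partial M]\big\rangle.
\]
\end{corollary}

Let $V$ be a closed oriented $3$-manifold immersed in $\R^5$ with trivialized normal bundle, and let $\theta$ be the induced stable frame. Let $f\colon M\to\R^5$ be a generic extension to an oriented null-cobordism, which near $V$ is the immersed collar given by the first normal vector. Put $\tau(V)=\dim_{\Z_2}(\operatorname{Tor}H_1(V;\Z)\otimes\Z_2)$. The invariant $i_a$ of \cite{SSzT02} and the signature defect are
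\[
i_a=\tfrac32\big(\operatorname{sign}M-\tau(V)\big)+\tfrac12\#A_2(f),\qquad
\operatorname{def}(V,\theta)=p_1[\epsilon^1\oplus TM|\theta]-3\operatorname{sign}M .
\]

\begin{corollary}\label{cor:SSzT}
With the sign conventions of \cite[\S8.1]{Tan26}, we have $2i_a=-3\tau(V)-\operatorname{def}(V,\theta)$.
\end{corollary}

\begin{proof}
In these conventions $\Tp(A_2)(p_i,0)\equiv-p_1$. Corollary~\ref{cor:count} gives $\#A_2(f)=-p_1[\epsilon^1\oplus TM|\theta]$, which we insert in the definition of $i_a$.
\end{proof}

\section{Type $A_k$ relative to maps of corank at most one}\label{sec:morin}

Throughout this section, the category is (U) or (C), $m\le n$, and $K>k$.

\subsection{Setup}

Let $\pi\colon P=\mathbb P(T)\to Y$ be the projective bundle, with tautological line bundle $L$. Consider the open sets
\[
O_1=\{h|_L\ne0\},\qquad P^\circ=\{h|_{L^\perp}\text{ is injective}\}.
\]
Over $P^\circ$, the bundle $C=h(L^\perp)^\perp\subset W$ has rank $l+1$. Let $(f,L)\in P^\circ$, where $f$ is a jet. By the implicit function theorem, there is a unique germ $u\colon(L,0)\to(L^\perp,0)$ with $f(t+u(t))\in C$. The Taylor expansion
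\begin{equation}\label{eq:curve}
f(t+u(t))=\sum_{i\ge1}d_i(t^{\otimes i})
\end{equation}
defines smooth sections $d_i$ of $\Hom(L^{\otimes i},C)$ over $P^\circ$. For $2\le i\le k$, the homomorphism
\[
h_i=d_i+h|_{L^\perp}\colon L^{\otimes i}\oplus L^\perp\to W
\]
is injective on $O_i=P^\circ\cap\{d_i\ne0\}$. Its source and target are defined on all of $P$. So we obtain $cl_{l+1}(h_i)\in H^*(P,O_i)$, and the product
\[
\kappa=e\big(\Hom(L,W)\,\big|\,h|_L\big)\prod_{i=2}^kcl_{l+1}(h_i)\in H^*(P,O_1\cup\dots\cup O_k).
\]

\begin{lemma}\label{lem:morin}
Over $Y_{<2}$, the complement $Z_k$ of $O_1\cup\dots\cup O_k$ is a closed submanifold. It is mapped diffeomorphically by $\pi$ onto the submanifold $\ol{A_k}\cap Y_{<2}$, and $\kappa$ restricts to the Thom class of $Z_k$.
\end{lemma}

\begin{proof}
We work over $Y_{<2}$. The section $h|_L$ is transverse to zero, as one sees by varying the linear part of the jet. On its zero set $Z_1$ we have $L=\ker h$. So $Z_1\subset P^\circ$, and $\pi$ maps $Z_1$ diffeomorphically onto $\Sigma_1$.

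At a point of $Z_1$, the components of $f$ in $h(L^\perp)$ cut out the smooth curve $t+u(t)$. The local algebra of $f$ is therefore the quotient of the power series ring in $t$ by the components of \eqref{eq:curve}. Hence $f\in A_k$ if and only if $d_2=\dots=d_k=0$ and $d_{k+1}\ne0$.

Let $2\le i\le K$ and $c\in\Hom(L^{\otimes i},C)$, and add to $f$ the polynomial $v\mapsto c((\mathrm{pr}_Lv)^{\otimes i})$. This adds $c$ to $d_i$, and it does not change $h$, $u$ or the other $d_j$. It follows that $(h|_L,d_2,\dots,d_k)$ is transverse to zero on $P^\circ$, with zero set $Z_k$. It also follows that $A_k$ is dense in the closed set $\pi(Z_k)$. This proves the assertions about $Z_k$.

In (C), these variations form a complex slice to $Z_k$ in $Z_1$, on which $(d_2,\dots,d_k)$ is a complex linear isomorphism. So the section induces the complex coorientation.

Over $P^\circ$, we may identify $h_i$ with $d_i\oplus\id_{L^\perp}$. By Proposition~\ref{prop:kervaire}(1), $cl_{l+1}(h_i)=cl_{l+1}(d_i)$ there. Since $L^{\otimes i}$ is a line bundle, Definition~\ref{def:schur} gives $cl_{l+1}(d_i)=e(\Hom(L^{\otimes i},C)|d_i)$. Thus $\kappa|_{P^\circ}$ is the relative Euler class of the transverse section above, which is the Thom class of $Z_k$. Excision completes the proof.
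\end{proof}

By the lemma, $O_1\cup\dots\cup O_k$ contains $\pi^{-1}(Y_{<2}-\ol{A_k})$. This allows the following definition.

\begin{definition}
Put $\hat\M_k=\pi_!\kappa\in H^*(Y,Y_{<2}-\ol{A_k})$. For a prescribed map $\phi$ of corank at most one avoiding $\ol{A_k}$, put $\M_k(\phi)=J_\phi^*\hat\M_k$.
\end{definition}

By Lemma~\ref{lem:abs}, $j^*\hat\M_k=\M_k$.

\subsection{The formula}

\begin{proof}[Proof of Main Theorem~\ref{main3}]
Consider the exact sequence of the triple:
\[
H^*(Y,Y_{<2})\to H^*(Y,Y_{<2}-\ol{A_k})\to H^*(Y_{<2},Y_{<2}-\ol{A_k}).
\]
By Lemma~\ref{lem:morin}, both $[[A_k]]$ and $\hat\M_k$ map to the Thom class of $\ol{A_k}\cap Y_{<2}$ in the last group. So their difference in the middle group comes from a class $z\in H^*(Y,Y_{<2})$, and $j^*z=\Tp(A_k)-\M_k$.

If $m=1$, then $Y_{<2}=Y$ and $z=0$. Otherwise, Theorem~\ref{thm:key}(3) gives an expression $j^*z=\sum a_\lambda\Delta^2_\lambda$. For any such expression, Theorem~\ref{thm:key}(1) gives $z=\sum a_\lambda\Delta^2_\lambda(h)$. It remains to apply $J_\phi^*$.
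\end{proof}

\begin{example}
In (C), let $m=n$ and $x=c_1(L^*)$. The $i$-th factor of $\M_k$, for $i\ge2$, is $\tilde c_1+(i-1)x$, and $\pi_!(x^je(\Hom(L,W)))=\tilde c_{j+1}$. Hence
\[
\M_4=\tilde c_1^4+6\tilde c_1^2\tilde c_2+11\tilde c_1\tilde c_3+6\tilde c_4 .
\]
Gaffney's formula \cite{Gaf83} is $\Tp(A_4)=\tilde c_1^4+6\tilde c_1^2\tilde c_2+2\tilde c_2^2+9\tilde c_1\tilde c_3+6\tilde c_4$, and the difference is $2s_{(2,2)}$. So for every $\phi$ whose singularities are of types $A_1,A_2,A_3$,
\[
\Tp(A_4|\phi)=\M_4(\phi)+2\,\Delta^2_{(2,2)}(\phi).
\]
\end{example}

\end{document}
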